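\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[Finitely presented linear semigroups]{Embedding linear semigroups in finitely presented linear semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated semigroup of matrices over a field embeds in a finitely presented, idempotent generated semigroup of matrices over the same field. We also construct infinite rings whose full linear monoids are all finitely presented, and a finitely presented bisimple monoid containing every recursively presented semigroup.
\end{abstract}

\maketitle

\section{Introduction}

A semigroup is \emph{linear} if it embeds in the full linear monoid $M_n(F)$ for some field $F$ and some $n$; see \cite{Ok} for the general theory. A finitely generated linear semigroup need not be finitely presented. It does have solvable word problem, so by Murski\u\i's version \cite{Mu} of the Higman embedding theorem it lies in some finitely presented semigroup. That construction gives no control over matrix representations, and one would like to know whether the larger semigroup can again be linear. In other words, do finitely presented linear semigroups already contain all finitely generated ones?

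Much of what is known about presentations of matrix semigroups comes from the study of their idempotents. Brittenham, Margolis and Meakin \cite{BMM} computed the rank one maximal subgroup of the free idempotent generated semigroup over $M_n(Q)$, for a division ring $Q$. Dolinka and Gray \cite{DG} then proved that in rank $r<n/3$ this subgroup is $GL_r(Q)$. Their proof has two ingredients which make sense well beyond that problem. First, the factorisations of a fixed matrix as a product of two rectangular matrices are connected by simple moves. Second, once three blocks are available, a single configuration of matrices forces the multiplication table. We do not consider their question about larger ranks. Instead we use versions of these two ingredients over rings to obtain \emph{finite} presentations. Our main result is the following.

\begin{thm}\label{main}
Let $F$ be a field. Every finitely generated subsemigroup of $M_n(F)$ embeds, for some $n'$, in a finitely presented idempotent generated subsemigroup of $M_{n'}(F)$.
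\end{thm}

We deduce this from a statement about whole matrix monoids.

\begin{thm}\label{local}
Let $R$ be a polynomial ring in finitely many variables over $\Z[1/m]$ or $\mathbb F_p$, and let $n\geq1$. For some $n'$ there are a finitely presented idempotent generated subsemigroup $T$ of $M_{n'}(R)$ and an idempotent $e\in T$ such that $eTe$ is isomorphic to $M_n(R)$ with a zero adjoined.
\end{thm}

Note that $M_n(R)$ is not even finitely generated when $R$ is infinite. Indeed it maps onto the multiplicative monoid of $R$, and Isbell \cite{Is} proved that a commutative ring with finitely generated multiplicative semigroup is finite. Theorem~\ref{local} also shows that a finitely presented idempotent generated linear semigroup can have maximal subgroups that are not finitely generated, such as $GL_2(\mathbb F_p[t])$ \cite{Na}.

For groups, the analogue of Theorem~\ref{main} follows from the classical results collected in Section~\ref{prelim}: one passes to a large elementary group over a polynomial ring. The obvious plan for semigroups is to add some singular matrices to such a group. This fails already over the integers.

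\begin{thm}\label{never}
Let $n\geq2$. No subsemigroup of $M_n(\mathbb Q)$ which contains $SL_n(\Z)$ and a non-zero singular matrix is finitely presented.
\end{thm}

The method also applies when matrices of every size fit inside the ring itself. In that case Isbell's theorem fails in a strong way.

\begin{thm}\label{rings}
Let $R$ be a ring containing elements $u_1,u_2,v_1,v_2$ with $v_iu_j=\delta_{ij}$. Then the multiplicative monoid of $R$ is finitely presented if and only if $R$ is a finitely presented ring. Consequently every finitely presented ring embeds in a ring $R$ such that all the monoids $M_n(R)$ are finitely presented.
\end{thm}

For example, the Leavitt algebra $L_{\mathbb F_2}(1,2)$ is an infinite simple ring with finitely presented multiplicative monoid. The closest results we know are the finite presentability of its group of units \cite{Kh,KT} and of the Thompson monoids \cite{dWE,CELM}.

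The semigroups built for Theorem~\ref{main} are not regular. If linearity is dropped then regularity can be achieved. The next result answers Questions 1.2 and 1.3 of Maltcev \cite{Ma}, who asked whether every finitely presented semigroup embeds in a finitely presented bisimple, or regular, monoid.

\begin{thm}\label{bisimple}
There is a finitely presented bisimple, and hence regular, monoid containing every recursively presented semigroup. There is also a finitely presented bisimple idempotent generated semigroup with this property.
\end{thm}

Section~\ref{prelim} contains the background we need, and Section~\ref{outline} divides the proof of Theorem~\ref{local} into three stages. These are carried out in Sections~\ref{corners}--\ref{reps}, and Theorems~\ref{main} and \ref{local} are deduced in Section~\ref{complete}. The other three theorems are proved in Sections~\ref{obstruction}--\ref{regular}. Section~\ref{conclusion} lists some open problems.

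\section{Preliminaries}\label{prelim}

\subsection*{Elementary groups}
Rings are associative and have an identity. The Steinberg group $\St_N(\Lambda)$ of a ring $\Lambda$ has generators $x_{ij}(\alpha)$, for $\alpha\in\Lambda$ and distinct $i,j\leq N$, and relations
\[
x_{ij}(\alpha)x_{ij}(\beta)=x_{ij}(\alpha+\beta),\qquad
[x_{ij}(\alpha),x_{jk}(\beta)]=x_{ik}(\alpha\beta)\quad(i\neq k),
\]
together with $[x_{ij}(\alpha),x_{kl}(\beta)]=1$ when $j\neq k$ and $i\neq l$. Here $[g,h]=ghg^{-1}h^{-1}$. It maps onto the group $E_N(\Lambda)$ generated by the elementary matrices, which we denote by the same symbols. The kernel is $K_2(N,\Lambda)$.

\begin{lem}\label{fg}
Let $\Lambda$ be a finitely generated ring and let $N\geq4$. The subgroup of $\St_N(\Lambda)$, or of $E_N(\Lambda)$, generated by all $x_{jk}(\alpha)$ subject to any one of the following conditions is finitely generated:
\[
j\neq i;\qquad k\neq i;\qquad j,k\in J.
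\]
Here $i$ is a fixed index and $J$ is a fixed set of three indices.
\end{lem}

\begin{proof}
In each case, for every permitted pair $(j,k)$ there is an index $l$ such that $(j,l)$ and $(l,k)$ are permitted. By the first two relations it is therefore enough to let $\alpha$ run through $1$ and a finite generating set of $\Lambda$.
\end{proof}

A ring $\Lambda$ has \emph{stable rank at most $s$} if, whenever $\sum_{i=1}^{s+1}\Lambda c_i=\Lambda$, there are $b_i\in\Lambda$ with $\sum_{i=1}^s\Lambda(c_i+b_ic_{s+1})=\Lambda$. We use the following known results.

\begin{enumerate}
\item[(K1)] A commutative Noetherian ring of finite Krull dimension has finite stable rank \cite{Ba}. If $R$ has finite stable rank then so does $M_n(R)$ \cite{Va2}.
\item[(K2)] Suppose $\Lambda$ has stable rank at most $s$ and $N\geq s+2$. If $g\in GL_{N-1}(\Lambda)$ and $\mathrm{diag}(1,g)\in E_N(\Lambda)$, then $g\in E_{N-1}(\Lambda)$ \cite{Va1}.
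\item[(K3)] If $\Lambda$ is a finitely presented ring and $N\geq4$, then $\St_N(\Lambda)$ is finitely presented \cite[Theorem~3]{KM}.
\item[(K4)] If $R$ is commutative Noetherian of finite Krull dimension, then $K_2(N,R)\cong K_2(R)$ for all large $N$ \cite{vdK}.
\item[(K5)] If $R$ is regular Noetherian then $K_2(R[t])\cong K_2(R)$ \cite{Qu}. The group $K_2(\mathbb F_p)$ is trivial and $K_2(\Z)$ has order two \cite{Mi}. Hence $K_2(\Z[1/m])$ is finite, by the localisation sequence \cite{Qu}.
\end{enumerate}

Call a non-zero ring $\Lambda$ \emph{admissible} if it is finitely generated, has finite stable rank, and $E_N(\Lambda)$ is finitely presented for all large $N$.

\begin{prop}\label{adm}
If $R$ is as in Theorem~\ref{local}, then $M_n(R)$ is admissible.
\end{prop}

\begin{proof}
The ring $M_n(R)$ is finitely generated, and it has finite stable rank by (K1). For $N\geq3$ we have $E_N(M_n(R))=E_{Nn}(R)$. By (K3)--(K5), for large $N$ this is the quotient of a finitely presented group by a finite normal subgroup.
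\end{proof}

\subsection*{Linear semigroups}
The next two lemmas reduce Theorem~\ref{main} to the construction of one semigroup for each admissible ring.

\begin{lem}\label{noether}
Every finitely generated subsemigroup $S$ of $M_n(F)$ embeds in $M_{n'}(R)$, for some $n'$ and some subring $R$ of $F$ of the kind in Theorem~\ref{local}.
\end{lem}

\begin{proof}
Let $F_0$ be the prime field, and let $A$ be the $F_0$-algebra generated by the entries of the generators of $S$. After inverting one non-zero element we may assume that $A$ is regular. By Noether normalisation, $A$ is a finite module over a polynomial subalgebra $A_0$. This module is projective, because $A$ is a Cohen--Macaulay domain and $A_0$ is regular. So $A$ is a direct summand of a free $A_0$-module of finite rank, and the action of $A$ on this summand embeds $M_n(A)$ multiplicatively in some $M_{n'}(A_0)$. In characteristic $p$ take $R=A_0$. In characteristic zero, the generators of $S$ involve only finitely many denominators, so we may replace $\mathbb Q$ by some $\Z[1/m]$.
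\end{proof}

\begin{lem}\label{rees}
Every finitely presented monoid $T$ is a local submonoid of a finitely presented idempotent generated semigroup $T'$. If $T$ is a monoid of matrices over a non-zero ring, then $T'$ is a semigroup of matrices over the same ring. If $T$ is bisimple then so is $T'$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_k$ generate $T$, and put $t_0=1$. Let $T'$ be the Rees matrix semigroup on $\{0,\dots,k\}\times T\times\{0,1\}$ whose structure matrix $P$ has entries $p_{0i}=1$ and $p_{1i}=t_i$. By \cite{AR}, a Rees matrix semigroup with finite index sets over a finitely presented monoid is finitely presented when some entry of $P$ is $1$.

The elements $(i,1,0)$ and $(0,1,1)$ are idempotent. They generate $T'$, since
\[
(0,1,1)(i,1,0)=(0,t_i,0),\qquad (i,t,\lambda)=(i,1,0)(0,t,0)(0,1,\lambda).
\]
The local submonoid at $(0,1,0)$ is a copy of $T$, and $(i,t,\lambda)$ is $\mathcal D$-related to $(0,t,0)$. This proves the first and last statements.

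Finally, let $E_{i\lambda}(t)$ be the block matrix whose only non-zero block is $t$, in position $(i,\lambda)$. Then $(i,t,\lambda)\mapsto E_{i\lambda}(t)P$ is a representation, from which $t$ can be read off once $i$ is known. Add to it faithful representations, by $0$--$1$ matrices, of the left zero semigroup of indices $i$ and of the right zero semigroup of indices $\lambda$. The sum is faithful.
\end{proof}

\section{Outline of the proof}\label{outline}

Throughout Sections~\ref{outline}--\ref{reps}, $\Lambda$ is an admissible ring of stable rank at most $s$. We shall prove the following.

\begin{prop}\label{key}
There is a finitely presented semigroup $T$ of matrices over $\Lambda$, with an idempotent $e$, such that $eTe$ is the multiplicative monoid of $\Lambda$ with a zero adjoined.
\end{prop}

Choose $l\geq s+2$, $l\geq3$, so that $E_l(\Lambda)$ and $G=E_N(\Lambda)$ are both finitely presented, where $N=2l-1$. Let $H_1$ and $H_2$ be the copies of $E_l(\Lambda)$ in $G$ on the coordinates $\{1,2,\dots,l\}$ and $\{1,l+1,\dots,N\}$ respectively. The letters $g,h,k$ will always denote elements of $G,H_1,H_2$ respectively. Let $P$ and $Q$ be the diagonal idempotents which project onto these two sets of coordinates, and let $\eps$ be the first standard column vector. Then
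\begin{equation}\label{PQ}
Ph=hP,\qquad Qk=kQ,\qquad PQ=\eps\eps^T,\qquad (hk)_{11}=h_{11}k_{11}.
\end{equation}
Every $\alpha\in\Lambda$ is the $(1,1)$ entry of an element of $H_1$, namely $x_{12}(\alpha-1)x_{21}(1)$, and similarly of an element of $H_2$.

\medskip
\noindent Stage 1: \emph{Corner entries.} We represent $\alpha$ by any word $\eps^Tg\eps$ with $g_{11}=\alpha$. Finitely many relations make this word independent of the choice of $g$.

\medskip
\noindent Stage 2: \emph{Multiplication.} By \eqref{PQ}, two such words can be merged by splitting $\eps\eps^T$ as $PQ$ and moving the factors outwards. Theorem~\ref{never} warns against letting $P$ and $Q$ act on the same space as $G$. We therefore use five copies of $\Lambda^N$, joined by one-way maps, so that no path through $P$ or $Q$ can meet the whole of $G$ unless it also passes through the rank one space. This gives a finitely presented category with a short list of normal forms.

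\medskip
\noindent Stage 3: \emph{Linearity.} The natural representation of this category is not faithful. We construct three more, and show that the four together separate the normal forms.

\section{Matrices with the same corner entry}\label{corners}

Let $U$ be the subgroup of $G$ generated by all $x_{ij}(\alpha)$ with $i\neq1$, and let $U'$ be generated by those with $j\neq1$. Both are finitely generated by Lemma~\ref{fg}. Part (ii) below is a stable range counterpart of the connectedness theorem for multiplication tables in \cite[Section~5]{DG}.

\begin{lem}\label{coset}
\begin{enumerate}
\item[(i)] The stabiliser in $G$ of the row $\eps^T$ is $U$, and the stabiliser of the column $\eps$ is $U'$.
\item[(ii)] If $g,g'\in G$ and $g_{11}=g'_{11}$, then $g'\in UgU'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $U'$ fixes $\eps$. An element of $G$ fixing $\eps$ is the product of an element of $U'$ and a matrix $\mathrm{diag}(1,g_0)\in G$, and the latter lies in $U'$ by (K2). The argument for rows is the same.

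(ii) Write $g\eps=(c_1,\dots,c_N)^T$, and choose $\lambda_i$ with $\sum\lambda_ic_i=1$. Let $c$ be the sum of the terms $\lambda_ic_i$ with $i\notin\{2,\dots,s+1\}$. Then $c_2,\dots,c_{s+1},c$ generate $\Lambda$ as a left ideal. Hence so do the elements $c_i+b_ic$ $(2\leq i\leq s+1)$, for suitable $b_i$. Replacing each $c_i$ by $c_i+b_ic$ is a sequence of row operations which do not alter the first row, so it is effected by an element of $U$.

As $N\geq s+2$, further operations of this kind make the last entry equal to $1$, and then clear the entries $2,\dots,N-1$. Thus the $U$-orbit of $g\eps$ contains $(g_{11},0,\dots,0,1)^T$. The same holds for $g'$, so $g'\eps=ug\eps$ for some $u\in U$. Now apply (i).
\end{proof}

\section{A finitely presented category}\label{category}

We compose arrows from right to left. The category $\C$ has objects $0,1,\dots,5$. At each object we place a separate copy of a group:
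\[
\begin{array}{c|cccccc}
\text{object}&0&1&2&3&4&5\\\hline
\text{group}&\{1\}&H_2&H_1&G&H_1&H_2
\end{array}
\]
The copy to which a letter $g$, $h$ or $k$ belongs is always determined by its neighbours in a word. The category is generated by these groups and the nine arrows
\[
0\xrightarrow{f}1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4\xrightarrow{d}0,
\qquad 2\xrightarrow{p}4,\qquad 1\xrightarrow{q,\,z}5\xrightarrow{r}4 .
\]
Put $X=baf\colon0\to3$ and $Y=dc\colon3\to0$. The defining relations are those of the groups, together with
\begin{gather}
bh=hb,\qquad ch=hc,\qquad ph=hp\qquad(h\in H_1),\label{R1}\\
bak=kba,\qquad qk=kq,\qquad zk=kz\qquad(k\in H_2),\label{R2}\\
Yu=Y\quad(u\in U),\qquad u'X=X\quad(u'\in U'),\label{R3}\\
YX=1,\qquad dp=Yb,\qquad qf=zf,\qquad rz=pa,\qquad rq=cXYba.\label{R4}
\end{gather}
It suffices to impose \eqref{R1}--\eqref{R3} for generators of $H_1$, $H_2$, $U$ and $U'$. So $\C$ is finitely presented.

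By Lemma~\ref{coset}(ii) and \eqref{R3}, the morphism $YgX$ depends only on $\alpha=g_{11}$. We denote it by $[\alpha]$. Note that $[1]=1$.

\begin{lem}\label{mult}
For all $\alpha,\beta\in\Lambda$ we have $[\alpha][\beta]=[\alpha\beta]$.
\end{lem}

\begin{proof}
We first record three consequences of the relations:
\begin{gather}
hrqk=chX\cdot Ykba,\label{C1}\\
hrqkf=hrkqf=hrkzf=hrzkf=hpakf,\label{C2}\\
dhpak=dphak=Ybhak=Yhkba.\label{C3}
\end{gather}
Choose $h$ and $k$ with $h_{11}=\alpha$ and $k_{11}=\beta$. Applying these three equations in turn gives
\[
[\alpha][\beta]=d(chX\cdot Ykba)f=dhrqkf=dhpakf=YhkX,
\]
and this is $[\alpha\beta]$ by \eqref{PQ}.
\end{proof}

We call the following morphisms \emph{columns} and \emph{rows}. In each list they are arranged by their other endpoint, which is $0,1,\dots,5$ in that order.
\begin{align*}
\text{columns:}\quad&1,\quad kf,\quad hakf,\quad gX,\quad cgX,\quad zkf;\\
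\text{rows:}\quad&1,\quad Ygba,\quad Ygb,\quad Yg,\quad dh,\quad dhrk.
\end{align*}

\begin{lem}\label{forms}
Every morphism of $\C$ has one of the following forms.
\begin{enumerate}
\item[(I)] An element of the group at $1$, $2$, $4$ or $5$, or one of $hak$, $hp$, $zk$, $hrk$, $hpak$.
\item[(II)] An element $g$ of the group at $3$, or one of $gb$, $cg$, $gba$, $cgb$, $cgba$.
\item[(III)] $qk$.
\item[(IV)] $\xi[\alpha]\eta$, where $\xi$ is a column, $\alpha\in\Lambda$, and $\eta$ is a row.
\end{enumerate}
\end{lem}

\begin{proof}
Once the object $0$ is deleted, the nine arrows leave a graph without directed cycles. Its non-empty paths are
\[
a,\ b,\ c,\ p,\ q,\ z,\ r,\ ba,\ cb,\ cba,\ pa,\ rz,\ rq.
\]
Insert group elements into these paths, and collect them using \eqref{R1}, \eqref{R2} and $rz=pa$. We find that a word which never visits $0$ has one of the forms (I)--(III), or else equals some $hrqk$. The latter has form (IV) by \eqref{C1}.

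Any other word may be cut at its visits to $0$. A piece which starts at $0$ and does not return there is $wf$, where $w$ is one of the words just listed. This is a column, except in three cases. One is $qkf$, which equals $zkf$. The others are
\[
hpakf=hrqkf=chX\,[k_{11}],
\]
where we have used \eqref{C2} and \eqref{C1}.

Similarly, a piece which meets $0$ only at its end is $dw$. This is a row, except for
\[
dhp=Yhb,\qquad dhpak=Yhkba,\qquad dhrqk=[h_{11}]\,Ykba .
\]
Finally, a piece from $0$ to $0$ is $dwf$, where $w$ is $cgba$, $hpak$ or $hrqk$. It therefore equals $[g_{11}]$, $[(hk)_{11}]$ or $[h_{11}][k_{11}]$. Lemma~\ref{mult} now gives form (IV).
\end{proof}

\section{Separating the normal forms}\label{reps}

We define four representations of $\C$. Write $\mathbb M=M_N(\Lambda)$, with identity $I$.

\subsection*{The natural representation $\Phi_0$}
The object $0$ is sent to $\Lambda$, and all other objects to $\Lambda^N$, with the groups acting naturally. Put
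\[
f\mapsto\eps,\qquad d\mapsto\eps^T,\qquad a,b,c,z\mapsto I,\qquad p,r\mapsto P,\qquad q\mapsto Q.
\]
The relations hold by \eqref{PQ}. A column is sent to the first column of an invertible matrix. A row is sent to the first row of an invertible matrix; for $dhrk$ this uses $\eps^ThPk=\eps^Thk$. Also $\Phi_0([\alpha])=\alpha$.

\subsection*{The column representation $\Phi_1$}
This is a representation by affine maps of free right $\Lambda$-modules. The objects $0,1,\dots,5$ are sent to
\[
0,\quad\mathbb M,\quad\mathbb M\times\mathbb M,\quad\Lambda^N,\quad\Lambda^N,\quad\mathbb M,
\]
and the groups act by left multiplication on each factor. The arrows $c,q,z$ act as identity maps, $d$ is the map to a point, and
\[
f(0)=I,\qquad a(v)=(v,I),\qquad b(v,w)=v\eps,\qquad p(v,w)=w\eps,\qquad r(v)=\eps .
\]
The maps $b,c,p,ba,q,z$ commute with left multiplication, which gives \eqref{R1} and \eqref{R2}. We have $X(0)=\eps$, and this is fixed by $U'$. Relations between morphisms with target $0$ hold trivially. Both $qf$ and $zf$ send $0$ to $I$. Finally $rz$, $pa$, $rq$ and $cXYba$ are all the constant map with value $\eps$. So all the relations hold.

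The non-identity columns $kf$, $hakf$, $gX$, $cgX$, $zkf$ send $0$ to
\[
k,\qquad(hk,h),\qquad g\eps,\qquad g\eps,\qquad k
\]
respectively. By Lemma~\ref{coset}(i) and \eqref{R3}, the vector $g\eps$ determines the morphism $gX$. Hence \emph{a column is determined by its target and its value under $\Phi_1$.}

\subsection*{The row representation $\Phi_2$}
This is a representation by affine maps of free left $\Lambda$-modules. The maps are written on the right, and each goes from the target of a morphism to its source. The object $0$ is sent to $0$, the objects $1,2,3$ to the module of row vectors of length $N$, the object $4$ to $\mathbb M$, and the object $5$ to $\mathbb M\times\mathbb M$. The groups act by right multiplication on each factor. The arrows $a,b$ act as identity maps, $f$ is the map to a point, and
\begin{gather*}
0\cdot d=I,\qquad v\cdot c=v\cdot p=\eps^Tv,\qquad v\cdot r=(v,I),\\
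(v,w)\cdot z=\eps^Tv,\qquad(v,w)\cdot q=\eps^Tw .
\end{gather*}
The maps $b,c,p,ba,q,z$ commute with right multiplication. We have $0\cdot Y=\eps^T$, and this is fixed by $U$. Relations between morphisms with source $0$ hold trivially. Both $dp$ and $Yb$ send $0$ to $\eps^T$, and both $rz$ and $pa$ send $v$ to $\eps^Tv$. Finally $rq$ and $cXYba$ are constant with value $\eps^T$. So all the relations hold.

The rows $Ygba$, $Ygb$ and $Yg$ send $0$ to $\eps^Tg$, while $dh$ and $dhrk$ send it to $h$ and $(hk,k)$. As before, \emph{a row is determined by its source and its value under $\Phi_2$.}

\subsection*{The representation $\Phi_3$}
The objects $0$ and $3$ are sent to the zero module, and the other objects to $\Lambda^N\oplus\Lambda^N$. On the latter, $h$ acts as $h\oplus I$ and $k$ acts as $I\oplus k$. The arrows $a,p,r,z$ act as identity maps, and the other arrows act as zero. The relations $ph=hp$, $zk=kz$ and $rz=pa$ are clear. In each of the remaining relations \eqref{R1}--\eqref{R4} both sides act as zero.

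\begin{lem}\label{faithful}
Two morphisms of $\C$ with the same source and target are equal if they agree under $\Phi_0$, $\Phi_1$, $\Phi_2$ and $\Phi_3$.
\end{lem}

\begin{proof}
We use the forms in Lemma~\ref{forms}. Those of type (I) have non-zero image under $\Phi_3$, and all the others have zero image. Among the others, type (IV) gives constant maps under $\Phi_1$, while types (II) and (III) give non-constant maps. Types (II) and (III) have different targets. So the type of a morphism can be read from its images.

Within each of the types (I)--(III), the source and target determine which of the listed expressions occurs. In type (I), the group elements in that expression are determined by $\Phi_3$. In type (II), $\Phi_0$ gives $g$. In type (III), $\Phi_1$ is the map $v\mapsto kv$, which gives $k$.

Now consider $\xi[\alpha]\eta$. Its image under $\Phi_1$ is constant with value $\xi(0)$, and this determines $\xi$. In the same way $\Phi_2$ determines $\eta$. Its image under $\Phi_0$ is $\Phi_0(\xi)\,\alpha\,\Phi_0(\eta)$. The first factor has a left inverse and the last has a right inverse, so $\alpha$ is determined as well.
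\end{proof}

\section{Completing the proof}\label{complete}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $T$ consist of the morphisms of $\C$ and a zero, with undefined products set equal to zero. A finite presentation for $T$ is obtained from that of $\C$ by adding the six identity morphisms and the zero as generators, together with their products with all generators and the zero products of pairs of generators.

By adding one coordinate, write the affine maps of $\Phi_1$ and $\Phi_2$ as matrices in the usual way. These matrices are non-zero, as each has an entry $1$. In all four representations the rows of a matrix are then indexed by the target of the morphism and the columns by its source, and composition is matrix multiplication. Take the direct sum of the four, and place the matrix of a morphism $i\to j$ in block $(j,i)$ of a $6\times6$ block matrix. By Lemma~\ref{faithful} this is a faithful representation of $T$ over $\Lambda$.

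Let $e$ be the identity at the object $0$. By Lemma~\ref{forms}, $eTe$ consists of zero and the elements $[\alpha]$. These are distinct, as $\Phi_0$ shows, and they multiply as in $\Lambda$ by Lemma~\ref{mult}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{local}]
By Proposition~\ref{adm} we may apply Proposition~\ref{key} to $\Lambda=M_n(R)$. Adjoining the identity matrix to $T$ preserves finite presentability and does not change $eTe$. Lemma~\ref{rees} then gives Theorem~\ref{local}. Theorem~\ref{main} follows by Lemma~\ref{noether}.
\end{proof}

\section{Semigroups containing $SL_n(\Z)$}\label{obstruction}

\begin{proof}[Proof of Theorem~\ref{never}]
Suppose that $T$ is such a semigroup and is finitely presented. Let $r$ be the largest rank of a singular element of $T$, so $0<r<n$. By the Smith normal form, $T$ contains a matrix $D=\mathrm{diag}(d_1,\dots,d_r,0,\dots,0)$ of rank $r$. Fix a finite presentation in which $D$ is a generator. Choose distinct primes $\ell_1,\ell_2$ such that every generator, and the value of each side of every relation, can be reduced modulo $\ell_i$ without changing its rank. Only finitely many primes fail this condition.

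For a word $w$, let $\rho(w)$ be the pair of ranks of its value modulo $\ell_1$ and modulo $\ell_2$. Let $\Pi(w)$ be the set of all $\rho(w')$, where $w'$ is a prefix of $w$, possibly empty. We claim that if $w$ has rank $r$, then applying a relation to $w$ does not change $\Pi(w)$.

Write $w=w_1uw_2$, where $u$ is a side of a relation, and let $u'$ be a prefix of $u$. If $u'$ is non-singular, then it is a product of non-singular generators, and so $\rho(w_1u')=\rho(w_1)$. If $u'$ is singular, then $u$ has rank exactly $r$, also modulo each $\ell_i$, while $u'$ has rank at most $r$. So $u$ and $u'$ have the same column space modulo each $\ell_i$, and $\rho(w_1u')=\rho(w_1u)$. Thus prefixes which end inside $u$ contribute nothing new to $\Pi(w)$. The claim follows.

Let $g_i$ be a word representing the matrix in $SL_n(\Z)$ which is
$\left(\begin{smallmatrix}\ell_i&-1\\1&0\end{smallmatrix}\right)$
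on the coordinates $r,r+1$ and the identity elsewhere. The words $Dg_1Dg_2D$ and $Dg_2Dg_1D$ both represent
\[
\mathrm{diag}(d_1^3,\dots,d_{r-1}^3,\ell_1\ell_2d_r^3,0,\dots,0),
\]
which has rank $r$. But $(r-1,r)$ belongs to $\Pi(Dg_1Dg_2D)$ and not to $\Pi(Dg_2Dg_1D)$. This is a contradiction.
\end{proof}

\section{Finitely presented full linear monoids}\label{fullmonoids}

\begin{proof}[Proof of Theorem~\ref{rings}]
Suppose that $R$ is a finitely presented ring. For $1\leq i\leq5$ put $s_i=u_2^iu_1$ and $t_i=v_1v_2^i$, so that $t_is_j=\delta_{ij}$. Then $x_{jk}(\alpha)\mapsto1+s_j\alpha t_k$ defines a homomorphism from $\St_5(R)$ to the group of units of $R$. Put
\[
p=s_1t_1+s_2t_2+s_4t_4,\qquad q=s_2t_2+s_3t_3+s_5t_5 .
\]
Let $\Gamma$ be the monoid generated by $\St_5(R)$ and by symbols $s_i,t_i,p,q$, subject to the relations below. We write $\bar\gamma\in R$ for the value of a generator $\gamma$, and $L(\alpha)$ for the word $t_1x_{13}(\alpha)s_3$.
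\begin{enumerate}
\item[(a)] $t_ix_{jk}(\alpha)=t_i$ for $j\neq i$, and $x_{jk}(\alpha)s_i=s_i$ for $k\neq i$.
\item[(b)] $p$ commutes with $x_{jk}(\alpha)$ for $j,k\in\{1,2,4\}$, and $q$ commutes with $x_{jk}(\alpha)$ for $j,k\in\{2,3,5\}$.
\item[(c)] $t_1p=t_1$, $qs_3=s_3$, $pq=s_2t_2$, and $t_1x_{12}(1)s_2=t_2x_{23}(1)s_3=1$.
\item[(d)] $\gamma=L(\bar\gamma)$, for each $\gamma$ in a finite monoid generating set of $\Gamma$ consisting of the new symbols and generators of $\St_5(R)$.
\end{enumerate}
All of these hold in $R$, where $L(\alpha)$ has value $\alpha$. By (K3) and Lemma~\ref{fg}, $\Gamma$ is finitely presented. In $\Gamma$ we have
\begin{align*}
t_1x_{12}(\alpha)s_2\cdot t_2x_{23}(\beta)s_3
&=t_1x_{12}(\alpha)\,pq\,x_{23}(\beta)s_3
=t_1x_{12}(\alpha)x_{23}(\beta)s_3\\
&=t_1x_{23}(\beta)x_{13}(\alpha\beta)x_{12}(\alpha)s_3=L(\alpha\beta).
\end{align*}
Taking $\beta=1$ shows that the first factor on the left is $L(\alpha)$. Taking $\alpha=1$ shows that the second is $L(\beta)$. Hence $L(\alpha)L(\beta)=L(\alpha\beta)$ and $L(1)=1$. By (d), every element of $\Gamma$ is therefore some $L(\alpha)$, and so the natural map $\Gamma\to R$ is bijective.

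Conversely, suppose that the multiplicative monoid of $R$ is finitely presented. Then its integral monoid ring, with basis $\{\langle\alpha\rangle:\alpha\in R\}$, is a finitely presented ring. Impose the single further relation
\[
\langle u_1v_1+u_2v_2\rangle=\langle u_1v_1\rangle+\langle u_2v_2\rangle .
\]
Multiplying on the left by $\langle\alpha v_1+\beta v_2\rangle$ and on the right by $\langle u_1+u_2\rangle$ gives $\langle\alpha+\beta\rangle=\langle\alpha\rangle+\langle\beta\rangle$. So the quotient is $R$.

For the last statement, let $C$ be the ring presented by the relations $v_iu_j=\delta_{ij}$. It has a $\Z$-basis which contains $1$, namely the products of a word in $u_1,u_2$ with a word in $v_1,v_2$. So a finitely presented ring $\Lambda$ embeds in $R=\Lambda\otimes_\Z C$. Every $M_n(R)$ is a finitely presented ring and contains suitable elements $u_i,v_i$.
\end{proof}

\section{Regular semigroups}\label{regular}

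Murski\u\i's theorem \cite{Mu} says that a semigroup given by a recursively enumerable presentation embeds in a finitely presented semigroup. Countably many generators may be allowed, by the effective two-generator embedding of Evans \cite{Ev}. Apply this to the free product of all finitely presented semigroups, and adjoin an identity. We obtain a finitely presented monoid $V$ containing every recursively presented semigroup as a subsemigroup.

\begin{proof}[Proof of Theorem~\ref{bisimple}]
Regard $V$ as a semigroup, with identity element $1_V$. For each word $w$ in its generators, adjoin new generators $a_w,b_w,c_w$ and the relations
\[
wa_wb_w=w,\qquad c_wwa_w=1_V,\qquad wa_w1_V=wa_w .
\]
These say that $w\mathrel{\mathcal R}wa_w\mathrel{\mathcal L}1_V$. The resulting semigroup $W$ is recursively presented. Every semigroup embeds in a bisimple monoid \cite{Pr}, where such elements can be found, and so $V$ embeds in $W$. But $W$ embeds in $V$. Composing, we obtain an injective semigroup endomorphism $\phi$ of $V$ whose image lies in a single $\mathcal D$-class.

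We now form an extension of Bruck--Reilly type. Let $B$ be the monoid generated by the monoid $V$ and by letters $s,t$, subject to
\[
sv=\phi(v)s,\qquad vt=t\phi(v)\quad(v\in V),\qquad ts=1,\qquad st=\phi(1).
\]
Only generators $v$ are needed here, so $B$ is finitely presented.

To see that $V$ embeds in $B$, let $V_\infty$ be the direct limit of $V\xrightarrow{\phi}V\xrightarrow{\phi}\cdots$. It contains $V$, and $\phi$ extends to an automorphism of it. Give $V_\infty\times\Z$ the product $(v,i)(v',j)=(v\phi^i(v'),i+j)$. The elements $(v,0)$ for $v\in V$, together with $s=(\phi(1),1)$ and $t=(1,-1)$, generate a monoid with identity $(1,0)$ in which all the relations hold.

The relations let us write any element of $B$ as $w=t^ivs^j$ with $v\in V$. Since $ts=1$, multiplying on the left by $s$ or on the right by $t$ never changes the $\mathcal D$-class. So $w$ is $\mathcal D$-related to
\[
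s^{i+1}wt^{j+1}=\phi\bigl(\phi^i(1)\,v\,\phi^j(1)\bigr)\in\phi(V).
\]
Hence $B$ has only one $\mathcal D$-class. The second statement follows from Lemma~\ref{rees}.
\end{proof}

\section{Concluding remarks}\label{conclusion}

Proposition~\ref{key} does not require $\Lambda$ to be commutative, but our proof of Theorem~\ref{main} uses Noether normalisation to reach an admissible ring. We have no substitute for this step over a division ring. It would be interesting to know whether every finitely generated, recursively presented semigroup of matrices over a division ring embeds in a finitely presented semigroup of matrices over some division ring.

The semigroups in Proposition~\ref{key} are highly reducible, and Theorem~\ref{never} suggests that this is hard to avoid. We do not know whether the larger semigroup in Theorem~\ref{main} can be chosen irreducible.

Finally, Theorems~\ref{rings} and \ref{bisimple} give finitely presented monoids which are, respectively, full linear monoids and regular. We do not know whether an infinite monoid can have all three properties. By Theorem~\ref{rings}, it would suffice to find a non-zero finitely presented von Neumann regular ring containing elements with $v_iu_j=\delta_{ij}$.

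\begin{thebibliography}{99}
\bibitem{AR} H. Ay\i k and N. Ru\v skuc, \emph{Generators and relations of Rees matrix semigroups}, Proc. Edinburgh Math. Soc. 42 (1999), 481--495.
\bibitem{Ba} H. Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964), 5--60.
\bibitem{BMM} M. Brittenham, S. W. Margolis and J. Meakin, \emph{Subgroups of free idempotent generated semigroups: full linear monoids}, arXiv:1009.5683.
\bibitem{CELM} R. Cirpons, L. Elliott, A. Levine and J. D. Mitchell, \emph{Finite presentations for Thompson monoids}, arXiv:2611.21237.
\bibitem{dWE} B. de Witt and L. Elliott, \emph{Finite presentability of Brin--Higman--Thompson monoids via free J\'onsson--Tarski algebras}, arXiv:2303.16044.
\bibitem{DG} I. Dolinka and R. D. Gray, \emph{Maximal subgroups of free idempotent generated semigroups over the full linear monoid}, Trans. Amer. Math. Soc. 366 (2014), 419--455.
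\bibitem{Ev} T. Evans, \emph{Embedding theorems for multiplicative systems and projective geometries}, Proc. Amer. Math. Soc. 3 (1952), 614--620.
\bibitem{Is} J. R. Isbell, \emph{On the multiplicative semigroup of a commutative ring}, Proc. Amer. Math. Soc. 10 (1959), 908--909.
\bibitem{vdK} W. van der Kallen, \emph{Injective stability for $K_2$}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 503--515.
\bibitem{Kh} H. V. Khanh, \emph{General linear and Steinberg groups over the Leavitt algebra $L_{\mathbb F_2}(1,2)$}, arXiv:2609.08428.
\bibitem{KT} H. V. Khanh and V. H. Thanh, \emph{Matrix generators for the unit groups of $L_K(1,d)$}, arXiv:2607.10351.
\bibitem{KM} S. Krsti\'c and J. McCool, \emph{Presenting $GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra 141 (1999), 175--183.
\bibitem{Ma} V. Maltcev, \emph{Finite semigroups embed in finitely presented congruence-free monoids}, arXiv:1301.5336.
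\bibitem{Mi} J. Milnor, \emph{Introduction to algebraic K-theory}, Princeton University Press, 1971.
\bibitem{Mu} V. L. Murski\u\i, \emph{Isomorphic embeddability of semigroups with an enumerable set of defining relations in finitely presented semigroups}, Mat. Zametki 1 (1967), 217--224.
\bibitem{Na} H. Nagao, \emph{On $GL(2,K[x])$}, J. Inst. Polytech. Osaka City Univ. Ser. A 10 (1959), 117--121.
\bibitem{Ok} J. Okni\'nski, \emph{Semigroups of matrices}, World Scientific, 1998.
\bibitem{Pr} G. B. Preston, \emph{Embedding any semigroup in a $\mathcal D$-simple semigroup}, Trans. Amer. Math. Soc. 93 (1959), 351--355.
\bibitem{Qu} D. Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.
\bibitem{Va1} L. N. Vaserstein, \emph{On the stabilization of the general linear group over a ring}, Math. USSR Sb. 8 (1969), 383--400.
\bibitem{Va2} L. N. Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. 5 (1971), 102--110.
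\end{thebibliography}

\end{document}
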